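\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}

\title[The de Rham theorem for $L^1$ cohomology]{A short proof of the de Rham theorem for $L^1$ cohomology of subanalytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of G. Valette's theorem that the $L^1$ cohomology of a bounded subanalytic submanifold of $\R^n$ is its singular cohomology. We use neither the regular vector theorem nor the Lipschitz conic structure. In their place we build a Lipschitz deformation, not required to be injective, directly from cell decomposition and the preparation theorem. It yields an explicit homotopy equivalence between the $L^1$ complex and the de Rham complex.
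\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a $C^\infty$ submanifold of $\R^n$, with the induced metric. A differential form $\omega$ on $M$ is $L^1$ if
$$\|\omega\|:=\int_M|\omega|\,dvol_M<\infty .$$
Inside the de Rham complex $\Omega^\bullet(M)$, the smooth forms $\omega$ such that $\omega$ and $d\omega$ are $L^1$ make up a subcomplex $\Omega^\bullet_{(1)}(M)$. Its cohomology $H^\bullet_{(1)}(M)$ is the {\bf $L^1$ cohomology of $M$}. We prove the main theorem of \cite{vl1} in the following form.

\begin{thm}\label{thm_main}
If $M\subset\R^n$ is a bounded subanalytic submanifold, orientable or not, then the inclusion $\Omega^\bullet_{(1)}(M)\hookrightarrow\Omega^\bullet(M)$ is a homotopy equivalence of complexes. Consequently, integration on simplices induces for every $j$ an isomorphism
$$H^j_{(1)}(M)\simeq H^j(M;\R).$$
\end{thm}

The study of $L^p$ cohomology of singular spaces goes back to Cheeger's work on cones \cite{c}. The difficulty with subanalytic singularities is that they need not be metrically conical. Valette overcame it in \cite{vl1} by constructing a homeomorphism between a subanalytic germ and the cone over its link, with a precise control of the metric. The later proof \cite{vlp}, which also covers the exponents $p$ close to $1$, rests on a version of the same \emph{Lipschitz conic structure}. This structure is obtained from the preparation theorem and a germ version of the \emph{regular vector theorem} \cite{vlt,vlinfty,vreg}. The latter is a substantial result: it provides a bi-Lipschitz change of coordinates after which one direction is uniformly transverse to a given nowhere dense set. We refer to \cite{vsurvey} for a recent account. The de Rham theorem is then deduced from local Poincar\'e lemmas and sheaf theory.

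Our proof needs less geometry. We regard $L^1$ forms as currents of finite mass and push them forward, which is possible under Lipschitz mappings that are not injective. It is then enough to find a Lipschitz deformation of the closure of $M$ which preserves the frontier of $M$ and crushes a neighborhood of this frontier into it (Corollary \ref{cor_deformation}).

This deformation comes from Theorem \ref{thm_rho}, which is the new point of the paper. It provides a Lipschitz mapping $\rho(x,y)$ which moves any point $y$ to a place where finitely many given functions are not much larger than at $x$, and which does not move $y$ if it already satisfies enough inequalities of this kind. Such mappings can be glued by composing them. Each piece of a decomposition of $\R^n$ may therefore be treated in its own direction, and no common regular direction is needed. Besides cell decomposition and triangulation, the only result on subanalytic sets that we admit is the preparation theorem. We do not recover the conic structure itself, nor the duality theorems of \cite{vl1,vlp}.

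Several ingredients are borrowed. From \cite{vlinfty,vl1} we take the idea of carrying through the induction a family of functions which may increase only by a bounded factor, as well as the use of the preparation theorem to show that a fiberwise affine lift respects such a family. The proof of Lemma \ref{lem_lenses} is essentially Kurdyka's \cite{k}; see \cite{paw} for finer decompositions. Pushing currents along Lipschitz homotopies is classical \cite{f}, and was done on subanalytic sets, with Valette's contractions, by De Pauw and Hardt \cite{dh}. Lemma \ref{lem_reg} is a variant of de Rham's regularization \cite{dr}, whose $L^p$ bounds are due to \cite{gks}.

\subsection*{Content of the paper.}
The deformation is constructed in section \ref{sect_lip}. Section \ref{sect_currents} explains how to smooth a current of finite mass, and Theorem \ref{thm_main} is proved in section \ref{sect_proof}. The last section illustrates the construction on a cusp.

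\subsection*{Notations and conventions.}
``Subanalytic'' stands for ``globally subanalytic''. We use freely $C^1$ cell decomposition, triangulation, and the basic properties of dimension \cite{vdd}.

We write $x=(x',x_n)\in\R^{n-1}\times\R$, and $e_n$ for the last vector of the canonical basis. The closure and the topological boundary of a set $A\subset\R^n$ are denoted by $cl(A)$ and $\partial A$. We put $\delta M:=cl(M)\setminus M$. This set is compact when $M$ is a bounded submanifold.

The notation $f\lesssim g$ means that $f\le Cg$ for some constant $C$, and $f\sim g$ means that $f\lesssim g\lesssim f$. We denote by $\med(a,b,c)$ the middle one of three real numbers; this is a Lipschitz function.

A bounded open subanalytic set $U\subset\R^n$ {\bf splits} into $U_1,\dots,U_k$ if these are disjoint open subanalytic subsets of $U$ whose union is dense in $U$. The rest of $U$ then has dimension less than $n$. A set is {\bf quasi-convex} if any two of its points $p,q$ can be joined in it by a path of length $\lesssim|p-q|$.

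\section{On Lipschitz deformations of subanalytic sets}\label{sect_lip}

The sets and functions given in the statements and definitions of this section are subanalytic. We do not require this of the mappings $\rho$ and $r$ that we construct.

\subsection{Prepared functions and lenses.}

\begin{dfn}
A function $h:\R^n\to[0,\infty)$ is {\bf prepared} on a bounded open set $U$ {\bf in the direction $e_n$} if there are functions $a\ge0$ and $\theta$ of $x'$, and a rational number $\alpha\ne0$, such that on $U$
\begin{equation}\label{eq_prep}
x_n\ne\theta(x')\qquad\text{and}\qquad h(x)\sim a(x')\,|x_n-\theta(x')|^\alpha .
\end{equation}
A {\bf lens of direction $e_n$} is a nonempty bounded set
$$P=\{x\in\R^n:\ \xi(x')<x_n<\zeta(x')\},$$
where $\xi\le\zeta$ are Lipschitz functions on the whole of $\R^{n-1}$. Both notions are defined for any unit vector $e$ by means of an orthogonal change of coordinates taking $e$ to $e_n$.
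\end{dfn}

The boundary of a lens lies in the graphs of $\xi$ and $\zeta$. We shall use the preparation theorem of Parusi\'nski and Lion--Rolin in the following weak form.

\begin{thm}[\cite{par,lr}]\label{thm_prep}
Given $h:\R^n\to[0,\infty)$ and a unit vector $e$, every bounded open set splits into sets on which $h$ is prepared in the direction $e$.
\end{thm}

The usual statement allows $\alpha=0$. As our sets are bounded, we may in that case take $\alpha=1$ and a large constant for $\theta$.

\begin{lem}\label{lem_lenses}
For each $n\ge1$ there is a finite set $E$ of unit vectors such that every bounded open set $U\subset\R^n$ splits into lenses with directions in $E$.
\end{lem}

\begin{proof}
The lemma implies that $U$ splits into quasi-convex sets. Indeed, by induction on $n$, the base $\{\xi<\zeta\}$ of each lens splits into quasi-convex sets. The part of the lens above one of them is quasi-convex: follow the graph of $(1-\nu)\xi+\nu\zeta$, with $\nu$ constant, and then a vertical segment. Arguing by induction, we may thus assume that bounded open subsets of $\R^{n-1}$ split into quasi-convex sets, which is obvious for $n=1$.

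For any unit vectors $\nu_1,\dots,\nu_{2n}$, some unit vector is orthogonal to none of them. By compactness, there are a finite set $E$ and $\ep>0$ such that we can always find $e\in E$ with $|\langle e,\nu_i\rangle|\ge2\ep$ for all $i$. Call a $C^1$ hypersurface \emph{flat} if it has a unit normal field staying within $\ep$ of a fixed unit vector.

Every bounded open subset of $\R^k$ splits into cells, each having its boundary in $2k$ flat hypersurfaces. To see this, split it into $C^1$ cells $\{x'\in D',\ f(x')<x_k<g(x')\}$. Split $D'$ so that the graphs of $f$ and $g$ are flat above each piece, and apply induction on $k$ to these pieces. The boundary of a resulting cell lies in the two graphs and in the cylinder over the boundary of its base.

We may therefore assume that $U$ is such a cell. Choose $e\in E$ with $|\langle e,\nu\rangle|\ge\ep$ for all the unit normals $\nu$ to its $2n$ hypersurfaces, and orthonormal coordinates in which $e=e_n$. Take a $C^1$ cell decomposition compatible with $\partial U$ and these hypersurfaces. A cell of dimension $n-1$ contained in $\partial U$ is open in one of the hypersurfaces. It is hence the graph of a function with bounded gradient on a bounded open subset of $\R^{n-1}$. Split this subset into quasi-convex pieces. On each piece the function, say $f$, is $L$-Lipschitz for some $L$, and it extends to $\R^{n-1}$ by the formula $\inf_p\,(f(p)+L|x'-p|)$. Reordering all these extensions by means of $\min$ and $\max$, we get Lipschitz functions $\xi_1\le\dots\le\xi_N$ whose graphs cover $\partial U$ up to a set of dimension at most $n-2$.

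Let $P$ be a connected component of the complement of these graphs which meets $U$. Since $\dim(P\cap\partial U)\le n-2$, the set $P\setminus\partial U$ is connected and dense in $P$, so that $P\subset cl(U)$. An open cell is the interior of its closure, whence $P\subset U$. In particular $P$ is bounded. It is thus the band between some $\xi_i$ and $\xi_{i+1}$ above a component $B$ of $\{\xi_i<\xi_{i+1}\}$. Replacing $\xi_{i+1}$ with $\xi_i$ outside $B$, which keeps it Lipschitz, we see that $P$ is a lens. These finitely many lenses split $U$.
\end{proof}

\subsection{Correcting mappings.}

\begin{dfn}
A {\bf gauge} is a finite set $\cH$ of continuous functions $\R^n\to[0,\infty)$. For $K\ge1$ we write
$$y\preceq_{\cH,K}x\qquad\text{if}\qquad h(y)\le K\,h(x)\ \text{ for all }h\in\cH.$$
\end{dfn}

\begin{thm}\label{thm_rho}
Let $X\subset\R^n$ be compact. For every gauge $\cH$ there is a gauge $\cG$ with the following property. For every $K\ge1$ there are a Lipschitz mapping $\rho:\R^n\times\R^n\to\R^n$ and a constant $C$ such that:
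\begin{enumerate}
\item[(a)] $\rho(x,y)\preceq_{\cH,C}x$ for all $x\in X$ and $y\in\R^n$;
\item[(b)] $\rho(x,y)=y$ whenever $y\preceq_{\cG,K}x$.
\end{enumerate}
\end{thm}

Note that $\cG$ does not depend on $K$, and that (b) is required for all $x\in\R^n$. The proof is by induction on $n$, the case $n=0$ being trivial. We begin with a single lens.

\begin{lem}\label{lem_one_lens}
Assume Theorem \ref{thm_rho} in $\R^{n-1}$. Let $P\subset\R^n$ be a lens. Let $\cH$ be a gauge whose elements are prepared on $P$ in the direction of $P$ and in the $n$ directions of some orthonormal basis. Then there is a gauge $\cG$ such that, for every $K\ge1$, some Lipschitz mapping $\rho:cl(P)\times\R^n\to\R^n$ satisfies {\rm(a)} and {\rm(b)} for $x\in cl(P)$.
\end{lem}

\begin{proof}
\emph{Step 1. Three properties of the functions $h\in\cH$.}
Let $p\in P$, $d:=\dist(p,\partial P)$, and $|q-p|\le d/3$. Join $p$ to $q$ by $n$ segments parallel to the vectors of the given basis. Each has length at most $d/3$ and can be prolonged in $P$ by $d/3$ at both ends. An affine function with no zero on the prolonged segment varies by a factor at most $2$ on the original one. By (\ref{eq_prep}), $h(q)\sim h(p)$.

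We may assume that $P$ has direction $e_n$. The shear $x\mapsto(x',x_n-\xi(x'))$ is bi-Lipschitz and preserves preparedness in this direction. We may thus also assume that
$$P=\{0<x_n<w(x')\},$$
with $w\ge0$ Lipschitz on $\R^{n-1}$. Add to $\cH$ the functions $|x_n|$ and $|w(x')-x_n|$, which are Lipschitz and of the form (\ref{eq_prep}), and let $\lambda$ be their minimum. As $\lambda$ vanishes on $\partial P$, we have $\lambda\lesssim\dist(\cdot,\partial P)$. There is consequently $c>0$ such that for all $h\in\cH$
\begin{equation}\label{eq_harnack}
p\in P,\quad|q-p|\le c\lambda(p)\quad\Longrightarrow\quad q\in P,\quad h(q)\sim h(p).
\end{equation}

By (\ref{eq_prep}), $h$ is equivalent to a monotonic function on each vertical segment of $P$, with uniform constants. Since $h$ is continuous,
\begin{equation}\label{eq_between}
h(x',s)\lesssim h(x',s_0)+h(x',s_1)\qquad\text{if }\ 0\le s_0\le s\le s_1\le w(x').
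\end{equation}

Finally, set $h_0(x'):=h(x',0)$ and $h_1(x'):=h(x',w(x'))$. For $x'\in\R^{n-1}$ and $0<\nu<1$ we have
\begin{equation}\label{eq_ends}
h(x',\nu w(x'))\sim
\begin{cases}
\max\big((1-\nu)^\alpha h_0(x'),\ \nu^\alpha h_1(x')\big)&\text{if }\alpha>0,\\
\min\big((1-\nu)^\alpha h_0(x'),\ \nu^\alpha h_1(x')\big)&\text{if }\alpha<0.
\end{cases}
\end{equation}
This is clear if $w(x')=0$ or $a(x')=0$. Otherwise $\theta\notin(0,w)$ at $x'$, and even $\theta\notin[0,w]$ if $\alpha<0$, because $h$ is bounded on $P$. Hence
$$|\nu w-\theta|=(1-\nu)|\theta|+\nu|w-\theta|\sim\max\big((1-\nu)|\theta|,\ \nu|w-\theta|\big).$$
By continuity $h_0\sim a|\theta|^\alpha$ and $h_1\sim a|w-\theta|^\alpha$, and (\ref{eq_ends}) follows.

\medskip
\emph{Step 2. Definition of $\cG$ and $\rho$.}
Apply the theorem in $\R^{n-1}$ to the closure of $\{w>0\}$ and to the gauge $\{h_0,h_1:h\in\cH\}$, which contains $w$. We get a gauge $\cG'$. Regarding its elements as functions on $\R^n$, set
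$$\cG:=\cG'\cup\cH\cup\{\dist(\cdot,P)\}.$$
Fix $K$, and let $\rho'$ be the corresponding mapping in $\R^{n-1}$. For $(x,y)\in P\times\R^n$ put
$$z':=\rho'(x',y'),\qquad\beta:=\frac{x_n\,w(z')}{w(x')}.$$
We have $w(z')\le Cw(x')$, and $st/u$ has bounded derivatives on the convex set $\{0<s<u,\ 0\le t\le Cu\}$. So $\beta$ is a Lipschitz function of $(x,y)$. By (\ref{eq_ends}) with $\nu=x_n/w(x')$, and (a) for $\rho'$,
\begin{equation}\label{eq_beta}
0\le\beta\le w(z')\qquad\text{and}\qquad h(z',\beta)\lesssim h(x)\quad\text{for }h\in\cH .
\end{equation}
The mappings $z'$ and $\beta$, and these inequalities, extend by continuity to $cl(P)\times\R^n$.

The mapping $(z',\beta)$ thus satisfies (a). We modify it in order to obtain (b). Consider the nonempty closed set
$$\Sigma:=\{(x,y)\in cl(P)\times\R^n:\ y\preceq_{\cG,K}x\}.$$
On $\Sigma$ we have $y\in cl(P)$ and $z'=y'$. Let $\tau$ be the distance from $(x,y)$ to $\Sigma$ and, for a large constant $\Lambda$ to be chosen, set
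$$\rho(x,y):=(z',z_n),\qquad z_n:=\med(y_n-\Lambda\tau,\ \beta,\ y_n+\Lambda\tau).$$
This mapping is Lipschitz and satisfies (b).

\medskip
\emph{Step 3. Proof of {\rm(a)}.}
The constants in this step do not depend on $\Lambda$. If $\tau=0$ then (a) holds since $\cH\subset\cG$, and if $z_n=\beta$ it holds by (\ref{eq_beta}). In the remaining case, $z_n$ lies between $y_n$ and $\beta$, and $|z_n-y_n|=\Lambda\tau>0$. The number $s:=(y_n+z_n)/2$ then lies between $y_n$ and $\beta$, at distance at least $\Lambda\tau/2$ from both.

Take $(\tilde x,\tilde y)\in\Sigma$ at distance $\tau$ from $(x,y)$, and let $\tilde\beta$ be the value of $\beta$ at this point. As $z'$ and $\beta$ are Lipschitz,
\begin{equation}\label{eq_close}
|x-\tilde x|+|y_n-\tilde y_n|+|z'-\tilde y'|+|\beta-\tilde\beta|\le C_1\tau
\end{equation}
for some constant $C_1$. If $\Lambda\ge4C_1$, then $s$ lies between $\tilde y_n$ and $\tilde\beta$, at distance at least $\Lambda\tau/4$ from both. These two numbers belong to $[0,w(\tilde y')]$. The point $q:=(\tilde y',s)$ therefore belongs to $P$, and $\lambda(q)\ge\Lambda\tau/4$. By (\ref{eq_between}) and (\ref{eq_beta}),
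$$h(q)\lesssim h(\tilde y)+h(\tilde y',\tilde\beta)\lesssim h(\tilde x)\qquad\text{for }h\in\cH.$$
Applied to the two functions that we added to $\cH$, this gives $\Lambda\tau\lesssim\lambda(q)\lesssim\lambda(\tilde x)$. In particular $\tilde x\in P$.

In view of (\ref{eq_close}), we can now fix $\Lambda$ so large that (\ref{eq_harnack}) applies to $\tilde x$ and $x$, and also to $q$ and $(z',s)$. Then $(z',s)\in P$ and
$$h(z',s)\sim h(q)\lesssim h(\tilde x)\sim h(x).$$
Since $z_n$ lies between $s$ and $\beta$, (\ref{eq_between}) and (\ref{eq_beta}) give $h(z',z_n)\lesssim h(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rho}]
Assume the theorem in $\R^{n-1}$. Call a compact subanalytic set $X\subset\R^n$ \emph{good} if the theorem holds for $X$ and all gauges $\cH$.

\medskip
\emph{Step 1. A compact subset of a Lipschitz graph, in any direction, is good.}
Goodness is invariant under subanalytic bi-Lipschitz homeomorphisms of $\R^n$, so we may assume $X=X'\times\{0\}$. Let $\cG'$ and $\rho'$ be given by the theorem for $X'$ and the functions $h(x',0)$, $h\in\cH$. It suffices to take $\cG:=\cG'\cup\{|x_n|\}$ and
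$$\rho(x,y):=\big(\rho'(x',y'),\ \med(-K|x_n|,\,y_n,\,K|x_n|)\big).$$

\emph{Step 2. The union of two good sets $X_1$ and $X_2$ is good.}
Let $\cG_2$ be given by the theorem for $X_2$ and $\cH$, and then $\cG_1$ for $X_1$ and $\cH\cup\cG_2$. Set $\cG:=\cG_1\cup\cG_2$. Given $K$, let $\rho_1$ and $C\ge K$ be the mapping and the constant attached to $X_1$. Let $\rho_2$ be the mapping attached to $X_2$, with $C$ in place of $K$, and set
$$\rho(x,y):=\rho_2(x,\rho_1(x,y)).$$
Then (b) is clear, and so is (a) for $x\in X_2$. For $x\in X_1$ we have $\rho_1(x,y)\preceq_{\cH\cup\cG_2,C}x$. Hence $\rho(x,y)=\rho_1(x,y)$, and (a) holds again.

\medskip
\emph{Step 3. The general case.}
Let $U$ be an open ball containing $X$, and let $E$ be as in Lemma \ref{lem_lenses}. Applying Theorem \ref{thm_prep} finitely many times, split $U$ into sets on which every $h\in\cH$ is prepared in all the directions of $E$ and of the canonical basis. Split these sets into lenses $P_1,\dots,P_N$ with directions in $E$. Lemma \ref{lem_one_lens} applies to each $P_i$ and gives a gauge $\cG_i$.

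By Steps 1 and 2, the set $Z:=\bigcup\partial P_i$ is good. Let $\cG_0$ be given by the theorem for $Z$ and $\cG_1\cup\dots\cup\cG_N$, and set $\cG:=\cG_0\cup\dots\cup\cG_N$. Given $K$, let $\rho_0$ and $C\ge K$ be attached to $Z$. Let $\rho_i$ be attached to $P_i$, with $C$ in place of $K$, and set
$$\rho(x,y):=\begin{cases}\rho_i(x,\rho_0(x,y))&\text{if }x\in cl(P_i),\\ \rho_0(x,y)&\text{if }x\notin P_1\cup\dots\cup P_N.\end{cases}$$
Two of these cases can overlap only if $x\in Z$. Then $\rho_0(x,y)\preceq_{\cG_i,C}x$ for all $i\ge1$, and every formula which applies gives $\rho_0(x,y)$. So $\rho$ is well defined. It is Lipschitz on each member of a finite closed cover of the convex set $\R^n\times\R^n$, hence Lipschitz. Property (b) is clear, and (a) holds because $X\subset\bigcup cl(P_i)$.
\end{proof}

\subsection{The deformation.}

\begin{cor}\label{cor_deformation}
Let $A,F_1,\dots,F_k$ be nonempty compact subsets of $\R^n$. There is a Lipschitz mapping $r:[0,1]\times\R^n\to\R^n$, $(t,x)\mapsto r_t(x)$, such that:
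\begin{enumerate}
\item[(i)] $r_0$ is the identity, and every $r_t$ maps each of $A,F_1,\dots,F_k$ into itself;
\item[(ii)] $r_1$ maps a neighborhood of $A$ into $A$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm_rho}, with $K=2$, to the union of the given sets and to the gauge formed by the distances to each of them. Let $L$ be a Lipschitz constant of $\rho$. By (a), if $x$ belongs to one of the sets, so does $\rho(x,y)$ for every $y$. By (b), $\rho(x,x)=x$. Since the elements of $\cG$ are continuous, (b) also shows that every point $a$ has an open neighborhood $U_a$ such that
$$\rho(x,a)=a\qquad\text{for all }x\in U_a .$$

Call a mapping $g$ \emph{admissible} if $g=r_1$ for some Lipschitz $r$ satisfying (i). If $g$ is admissible and $v:\R^n\to\R^n$ is bounded and Lipschitz, then
$$g_v(x):=\rho\big(g(x),\,g(x)+v(x)\big)$$
is admissible, thanks to the homotopy $g_{tv}$, and $|g_v-g|\le L|v|$.

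We claim that, for every compact subanalytic $B\subset A$, there are admissible mappings, uniformly as close to the identity as we wish, which send a neighborhood of $B$ into $A$. The case $B=A$ gives the corollary. We argue by induction on $\dim B$, taking the identity if $B$ is empty.

Let $\ep>0$, and shrink each $U_a$ so that it lies within $\ep$ of $a$. Choose $\eta\in(0,\ep)$ such that every closed ball of radius $2\eta$ centered in $B$ is contained in some $U_a$ with $a\in B$. Take a grid of cubes of diameter $\eta$. After a generic translation, its walls meet $B$ in a compact set $B'$ with $\dim B'<\dim B$. By induction, some admissible $g$ with $|g(x)-x|\le\eta$ sends an open neighborhood $V$ of $B'$ into $A$.

For each open cube $Q$ of the grid which meets $B$, choose $a_Q\in B$ with $g(Q)\subset U_{a_Q}$. The set $(Q\cap B)\setminus V$ is compact. Let $\chi_Q:\R^n\to[0,1]$ be a Lipschitz function with support in $Q$, equal to $1$ near this set, and put
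$$v:=\sum_Q\chi_Q\cdot(a_Q-g).$$
Then $|v|\le\ep$, so that $|g_v(x)-x|\le(L+1)\ep$. If $x\in V$ then $g(x)\in A$, whence $g_v(x)\in A$. If $\chi_Q(x)=1$ then $g_v(x)=\rho(g(x),a_Q)=a_Q\in A$. Thus $g_v$ sends a neighborhood of $B$ into $A$.
\end{proof}

\section{$L^1$ forms and currents}\label{sect_currents}

In this section $M\subset\R^n$ is a bounded submanifold of dimension $m\ge1$ with $\delta M\ne\emptyset$. A {\bf test form} is a smooth compactly supported form on $M$ with coefficients in the orientation bundle. A {\bf current of degree $j$} is a continuous linear functional $T$ on the test forms of degree $m-j$ \cite{dr}. Its differential and its {\bf mass} are
$$dT(\varphi):=(-1)^{j+1}T(d\varphi),\qquad\|T\|:=\sup\{T(\varphi):\ |\varphi|\le1\text{ on }M\}\in[0,\infty].$$
A smooth $j$-form $\omega$ is identified with the current $\varphi\mapsto\int_M\omega\wedge\varphi$. This identification commutes with $d$, and the mass of $\omega$ is its $L^1$ norm.

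\begin{lem}\label{lem_reg}
There are a linear operator $\cR$ from currents to smooth forms of the same degree, commuting with $d$, and linear operators $\cA:\Omega^j(M)\to\Omega^{j-1}(M)$, such that for every current $T$ and every smooth form $\omega$:
$$\|\cR T\|\lesssim\|T\|,\qquad\|\cA\omega\|\lesssim\|\omega\|,\qquad\cR\omega-\omega=d\cA\omega+\cA d\omega .$$
\end{lem}

\begin{proof}
Let $\Pi_x$ be the orthogonal projection of $\R^n$ onto $T_xM$, and let $c:=1/10$. Choose a smooth function $\ep$ on $M$, with $0<\ep\le\dist(\cdot,\delta M)$, such that the matrix-valued function $\Xi(x):=\ep(x)\Pi_x$ has derivative bounded by $c$, for the operator norm. It suffices to take $\ep=\sum c_i\chi_i$, where $(\chi_i)$ is a locally finite partition of unity with compact supports and the $c_i>0$ decrease fast enough.

For $v\in\R^n$, the vector field $\Xi v$ on $M$ is complete, since $\dist(\cdot,\delta M)$ decreases at most exponentially along its trajectories. Denote its flow at time $t$ by $\phi_{tv}$. By Gronwall's lemma, for $|v|\le1$, the derivatives of $\phi_v$ and of its inverse $\phi_{-v}$ are bounded by $e^c$. Take a smooth function $\kappa\ge0$ of integral $1$, supported in the open unit ball, and set
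$$\cR T:=\int\phi_v^*T\ \kappa(v)\,dv,\qquad\cA\omega:=\int\!\!\int_0^1\phi_{tv}^*(\iota_{\Xi v}\,\omega)\,dt\ \kappa(v)\,dv .$$
Clearly $\cR$ commutes with $d$. The two estimates follow from the bounds on $\Xi$ and on the derivatives of $\phi_{\pm v}$, and the homotopy identity follows from Cartan's formula.

It remains to see that $\cR T$ is smooth. We first check that, for each $x$, the mapping $v\mapsto\phi_v(x)$ is a submersion of the unit ball into $M$. Let $\gamma(t):=\phi_{tv}(x)$ for $0\le t\le1$, and let $J(t)$ be its derivative with respect to $v$ along a unit vector $u\in T_xM$. We have $|\frac{d}{dt}\Xi(\gamma)|\le c\,|\Xi(\gamma)|$, whence $|\Xi(\gamma(t))-\Xi(x)|\le(e^c-1)\ep(x)$. Moreover
$$J(0)=0,\qquad|J'-\Xi(\gamma)u|\le c\,|J|.$$
It follows that $|J|\le e^{2c}\ep(x)$, and then that
$$|J(1)-\ep(x)u|\le(ce^{2c}+e^c-1)\,\ep(x)<\ep(x).$$
So $J(1)\ne0$, and our mapping has rank $m$.

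Integration along the fibers of the submersion $(x,v)\mapsto(x,\phi_{-v}(x))$ now gives a smooth kernel $k$ such that, for every test form $\varphi$,
$$\int(\phi_{-v}^*\varphi)(x)\,\kappa(v)\,dv=\int_Mk(x,y)\,\varphi(y)\,dvol_M(y).$$
When $y$ stays in a compact subset of $M$, so does the support of $k(\cdot,y)$, which lies in $\{\phi_v(y):|v|\le1\}$. Hence $\cR T$ is represented by $y\mapsto T(k(\cdot,y))$, which is smooth.
\end{proof}

\section{Proof of the de Rham theorem}\label{sect_proof}

Let $M$ be as in Theorem \ref{thm_main}, and set $m:=\dim M$ and $X:=cl(M)$. If $M$ is compact the two complexes coincide, so we assume $\delta M\ne\emptyset$.

Take a subanalytic triangulation of $X$ in which $\delta M$ is a subcomplex, and let $F_1,\dots,F_k\subset X$ be its closed simplices. Apply Corollary \ref{cor_deformation} to these sets and $A:=\delta M$. We obtain a Lipschitz mapping $r:[0,1]\times X\to X$ and an open neighborhood $V$ of $\delta M$ in $X$ such that
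$$r_0=Id,\qquad r_t(F_i)\subset F_i,\qquad r_t(\delta M)\subset\delta M,\qquad r_1(V)\subset\delta M .$$
After a reparametrization, we may assume that $r_t$ does not depend on $t$ near $t=0$ and near $t=1$. The set $W:=r^{-1}(M)$ is an open subset of $[0,1]\times M$.

\subsection{Pulling back the test forms.}
For $(t,x)\in W$ we need to identify the orientation lines of $M$ at $x$ and at $r_t(x)$. This is the only use of the triangulation, and it is unnecessary if $M$ is oriented. If $x\in F_i$, both points lie in $F_i\cap M$. This set is homeomorphic to a simplex with some closed faces removed, which is convex. We may thus transport the orientation along any path in $F_i\cap M$. The result does not depend on $i$, since the path can be taken in the smallest simplex containing $x$. It is continuous on each of the relatively closed sets $W\cap([0,1]\times F_i)$, hence on $W$, and it is the identity for $t=0$.

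By Rademacher's theorem, the pull-back $r^*\varphi$ of a test form $\varphi$ is now defined almost everywhere on $W$. We extend it by zero to $[0,1]\times M$, and we define $r_1^*\varphi$ on $M$ likewise. As $X$ is compact, $r^*\varphi$ is supported in a compact subset of $W$. The form $r_1^*\varphi$ is supported in $X\setminus V$, a compact subset of $M$ which does not depend on $\varphi$. As $r$ is Lipschitz,
\begin{equation}\label{eq_pullback}
|r^*\varphi|\lesssim\sup|\varphi|\qquad\text{and}\qquad|r_1^*\varphi|\lesssim\sup|\varphi| .
\end{equation}

For every smooth $j$-form $\omega$ on $[0,1]\times M$ and every test form $\varphi$ of degree $m-j$ we have
\begin{equation}\label{eq_stokes}
\int_{[0,1]\times M}\big(d\omega\wedge r^*\varphi+(-1)^j\omega\wedge r^*d\varphi\big)=\int_{\{1\}\times M}\omega\wedge r_1^*\varphi-\int_{\{0\}\times M}\omega\wedge\varphi .
\end{equation}
Indeed, by a partition of unity, we may assume that $\omega$ has compact support in a chart of $W$ which $r$ maps into a chart of $M$. Mollify $r$ in these charts and apply Stokes' formula. The mollified mappings converge uniformly, and their derivatives converge boundedly almost everywhere. The same is true on the two ends, near which $r$ does not depend on $t$. Dominated convergence gives (\ref{eq_stokes}).

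\subsection{The homotopy operator.}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For any $\omega\in\Omega^j(M)$, integrable or not, define two currents, of respective degrees $j$ and $j-1$, by
$$\cQ\omega(\varphi):=\int_M\omega\wedge r_1^*\varphi,\qquad\cK\omega(\psi):=\int_{[0,1]\times M}\omega\wedge r^*\psi .$$
Formula (\ref{eq_stokes}) says that $\cQ\omega-\omega=d\cK\omega+\cK d\omega$, and (\ref{eq_pullback}) gives
\begin{equation}\label{eq_mass}
\|\cQ\omega\|\lesssim\int_{X\setminus V}|\omega|\,dvol_M<\infty,\qquad\|\cK\omega\|\lesssim\|\omega\| .
\end{equation}
With the operators of Lemma \ref{lem_reg}, set $\cP:=\cR\cQ$ and $\cL:=\cR\cK+\cA$. Both send smooth forms to smooth forms, and
\begin{equation}\label{eq_homotopy}
\cP\omega-\omega=\cR(\cQ\omega-\omega)+(\cR\omega-\omega)=d\cL\omega+\cL d\omega .
\end{equation}
In particular $\cP$ commutes with $d$. By (\ref{eq_mass}), $\cP\omega$ is $L^1$ for every smooth $\omega$, and hence so is $d\cP\omega=\cP d\omega$. Thus $\cP$ is a morphism of complexes from $\Omega^\bullet(M)$ to $\Omega^\bullet_{(1)}(M)$.

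If $\omega\in\Omega^j_{(1)}(M)$, then $\cL\omega$ and $\cL d\omega$ are $L^1$ by (\ref{eq_mass}) and Lemma \ref{lem_reg}, and $d\cL\omega$ is $L^1$ by (\ref{eq_homotopy}). So $\cL$ preserves both complexes, and (\ref{eq_homotopy}) shows that $\cP$ is a homotopy inverse of the inclusion. The last assertion of the theorem now follows from the classical de Rham theorem.
\end{proof}

\section{An example}

Let $M$ be the cusp $\{0<x_1<1,\ 0<x_2<x_1^2\}$. No neighborhood of $\delta M$ in $cl(M)$ admits a Lipschitz retraction onto $\delta M$. Indeed, for small $s$, the vertical segment above $x_1=s$, of length $s^2$, would be sent to a path of length at least $2s$. This is why Corollary \ref{cor_deformation} lets the points of $A$ move inside $A$.

A suitable deformation of $cl(M)$ is given, for $s,\nu\in[0,1]$, by
$$r_t(s,\nu s^2):=\big(\sigma_t(s),\ \sigma_t(\nu)\,\sigma_t(s)^2\big),\qquad\sigma_t(s):=(1-t)s+t\med(0,3s-1,1).$$
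The mapping $r_1$ sends into $\delta M$ all the points outside the compact set where $s$ and $\nu$ both lie in $[\frac13,\frac23]$. The deformation is Lipschitz because $\sigma_t(s)^2\lesssim s^2$: the motion of the base increases the width of the cusp by a bounded factor only. The gauges of Theorem \ref{thm_rho} record inequalities of this kind.

\end{document}
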